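\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}

\title{Darboux Curves and Riccati First Integrals of\\
Li\'enard-Type Vector Fields of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the vector fields
\[
\dot x=y^n,\qquad \dot y=f(y)+cx^m,
\]
where $n,m\geq1$, $c\neq0$, and $f$ is any complex polynomial with $f(0)=0$. For $m=1$ they represent all polynomial Li\'enard systems with exactly one equilibrium in $\C^2$. We determine all their Darboux curves, with no restriction on degrees or resonances. Outside the quasi-homogeneous case, which we also solve, there is at most one irreducible Darboux curve, and it belongs to one of five explicit families. One family is built from Hermite polynomials and has unbounded degree. Another occurs only for $m=4$ and $3\mid n+1$. We then list all members with a Riccati first integral and all members with a Liouvillian first integral. A recent classification by Huang covers $n=2$, $\deg f\leq2$. Its two conditions $c=-ab$ and $c=-2ab$ are the cases $j=1,2$ of a single condition $c=-jab$ that holds in every degree.
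\end{abstract}

\section{Introduction and historical background}

\subsection{Algebraic approaches to integrability}
A non-zero polynomial $F$ is a \emph{Darboux polynomial} of a planar polynomial vector field $D$ if $D(F)=KF$ for some polynomial $K$, the \emph{cofactor}. Darboux \cite{Darboux} used the invariant curves $F=0$ to construct first integrals. By the theorems of Singer \cite{Singer} and Christopher \cite{Christopher}, these curves control Liouvillian integrability. The next level of integrability consists of Riccati first integrals, which are quotients of solutions of a second-order linear equation. Casale \cite{Casale} described them through the Galois groupoid, and Ch\`eze and Combot \cite{CC} gave algorithms in bounded degree. Demina and Nechitailo \cite{DN} study them under the name R-integrability. At each level, a proof of non-integrability is hampered by the lack of a general bound on the degree of a Darboux curve.

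\subsection{Invariant curves of Li\'enard systems}
For the Li\'enard equation $\ddot y=\varphi(y)\dot y+g(y)$, Odani \cite{Odani} excluded invariant algebraic curves when $\deg g\leq\deg\varphi$, apart from trivial cases. Llibre and Valls \cite{LV} settled Liouvillian integrability for linear $g$. The range $\deg g>\deg\varphi$ is much richer, as shown by \.{Z}o{\l}\k{a}dek \cite{Zoladek}, Demina \cite{Demina18}, and Gin\'e and Llibre \cite{GL}. Demina \cite{Demina23} describes the invariant curves by their Puiseux series at infinity, and gives criteria for Liouvillian integrability of all systems that are non-resonant at infinity. In general this description leaves the number of branches unbounded. Explicit lists are available in low degree, for instance for quadratic Li\'enard equations \cite{DV}.

The work closest to ours is Huang's study \cite{Huang} of
\[
\dot x=y^2,\qquad \dot y=ay^2+by+cx^m,\qquad c\neq0,\quad(a,b)\neq(0,0).
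\]
For $m=1$, Huang shows that a Darboux curve exists exactly when $c=-ab$ or $c=-2ab$, and that only the first case is R-integrable. For $m\geq2$, he shows that one exists exactly when $m=2$ and $b=0$. The list of curves and the R-integrability of that last case are left open there.

\subsection{The Li\'enard-type family and the main theorems}
We allow both exponents and the polynomial in $y$ to be arbitrary. Let $n,m\geq1$, $c\neq0$, $f\in\C[y]$ and $f(0)=0$. If $c\lambda^{m+1}=1$, then rescaling $x$ and time by $\lambda$ replaces $(f,c)$ by $(\lambda f,1)$. We therefore take $c=1$ and write
\begin{equation}\label{eq:D}
D=y^n\pd_x+Q\,\pd_y,\qquad Q=x^m+f(y),\qquad \nu=n+1,\qquad r=\frac{\nu}{m+1}.
\end{equation}
The origin is the only equilibrium. We call $D$ \emph{quasi-homogeneous} if $f=ay^{mr}$ for some $a\in\C$; this includes $f=0$. Proposition~\ref{prop:qh} gives the Darboux curves in that case.

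\begin{theorem}[Darboux classification]\label{thm:main}
Suppose that $D$ is not quasi-homogeneous. It has a non-constant Darboux polynomial if and only if $f$ occurs in the following list, where $a,\alpha,\beta,\gamma\in\C^*$ and $j,N$ are positive integers.
\begin{enumerate}
\item[(i)] $j\leq n$, $j\neq r$, and
\[
f=\frac{y^{\nu-j}}{j\alpha}-\alpha^my^{mj},\qquad F=x-\alpha y^j.
\]
\item[(ii)] $m\geq3$ and
\[
f=\gamma^m-P^m,\qquad F=x-P,\qquad\text{where }P=\gamma+\frac{y^\nu}{\nu\gamma^m}.
\]
\item[(iii)] $m$ is arbitrary and
\[
f=ay^\nu,\qquad F=ay^\nu+\sum_{i=0}^m\frac{m!}{(m-i)!}\,\frac{x^{m-i}}{(\nu a)^i}.
\]
\item[(iv)] $m=2$ and
\[
f=\gamma^2-P^2,\qquad F=(x-P)H+\frac{H'}{\rho},\qquad\text{where }\rho=\frac{2N-1}{\gamma^2},\quad P=\gamma+\frac{\rho y^\nu}{\nu}.
\]
Here $H(x)$ is the monic polynomial of degree $N-1$ with $H''+2\rho xH'=2(N-1)\rho H$, a rescaled Hermite polynomial.
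\item[(v)] $m=4$, $\nu=3j$, $j\alpha\beta^2=1$, and
\[
f=-y^{2j}\bigl(\beta^2+4\alpha^2\beta y^j+\alpha^4y^{2j}\bigr),\qquad F=x^2-(\alpha x+\beta)y^j.
\]
\end{enumerate}
In each case $F$ is irreducible, and every Darboux polynomial is a constant multiple of a power of $F$.
\end{theorem}

\begin{theorem}[Integrability classification]\label{thm:int}
The field $D$ is R-integrable if and only if one of the following holds:
\begin{enumerate}
\item[(A)] $D$ is quasi-homogeneous;
\item[(B)] $f=ay^{2\nu}+by^\nu$ with $a,b\in\C$;
\item[(C)] $m=1$, $\nu=3j$, and $f=ay^{2j}+by^j$ with $jab=-1$.
\end{enumerate}
It has a Liouvillian first integral if and only if it is quasi-homogeneous or belongs to family {\rm(iii)} or {\rm(iv)}.
\end{theorem}

A polynomial Li\'enard system has exactly one equilibrium in $\C^2$ if and only if $g=cy^n$ after a translation. Putting $cx=\dot y-f(y)$, where $f'=\varphi$ and $f(0)=0$, gives our family with $m=1$. Undoing the normalization of $c$, we obtain the following.

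\begin{corollary}\label{cor:lienard}
The system $\ddot y=f'(y)\dot y+cy^n$, with $c\neq0$ and $f(0)=0$, has an invariant algebraic curve if and only if $f=ay^{\nu/2}$, or $f=ay^\nu$, or
\[
f=ay^{\nu-j}+by^j,\qquad c=-jab,\qquad 1\leq j\leq n,\quad 2j\neq\nu.
\]
In the last case the only irreducible invariant curve is $\dot y=ay^{\nu-j}$, and the system is R-integrable exactly when $\nu=3j$.
\end{corollary}

Taking $n=2$ and $j=1,2$ gives the two branches of \cite{Huang}. The main content of the theorems is that the lists are complete, which to our knowledge is new in arbitrary degree even for $m=1$. Several entries are familiar. Family (iii) is a Bernoulli equation. Family (iv) is a Riccati equation in $y^\nu$, and curves of this Hermite type are known \cite{GGG}. Case (C) with $j=1$ is a Painlev\'e--Gambier equation integrated by Bessel functions in \cite{GS}, where non-Liouvillian integrable Li\'enard equations of the degrees occurring in (C) are also constructed. For $m=1$, the Liouvillian statement overlaps with the criteria of \cite{Demina23}. We have not found family (v) in the literature.

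The proof uses two earlier ideas. The first, due to Demina \cite{Demina18,Demina23}, is to exploit the fact that the sum of the Puiseux branches of the curve is a polynomial. The second, taken from \cite{Huang}, is to study differences of branches and the divisor of $F_y/y^n$ on the curve; this is a form of the index of G\'omez-Mont, Seade and Verjovsky \cite{GSV}. Our additional step is to expand the first $m$ power sums of the branches to two terms, both at $y=0$ and at $y=\infty$. The two expansions describe the same polynomials, and they are compatible only in the listed cases.

\section{Classification of the Darboux curves}

\subsection{Preliminaries}
Put $\theta=y\pd_y$. Irreducible factors of Darboux polynomials are Darboux polynomials, so we fix an irreducible one, $F$, with cofactor $K$. No horizontal or vertical line is invariant. Hence
\[
N=\deg_xF\geq1,\qquad L=\deg_yF\geq1.
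\]
The roots $x_1(y),\dots,x_N(y)$ of $F$, viewed as Puiseux series, satisfy
\begin{equation}\label{eq:ode}
(x^m+f)\,\theta x=y^\nu .
\end{equation}
A root has no pole at a finite value of $y$, since $(x^m+f)x'=y^n$ would have one too. We may thus write $F=\prod_i(x-x_i)$. The power sums of the roots are polynomials, so
\[
T_j=\sum_{i=1}^Nx_i^{j-1}\theta x_i\in y\,\C[y]\qquad(j\geq1).
\]
Since $D(x-x_i)=-x_i'\,(x^m-x_i^m)$, the cofactor is given by
\begin{equation}\label{eq:K}
yK=-\sum_{j=1}^mT_j\,x^{m-j}.
\end{equation}
Subtracting the equations of two distinct roots gives
\begin{equation}\label{eq:diff}
\frac{\theta(x_1-x_2)}{x_1-x_2}
=-\frac{\theta x_1\,\theta x_2}{y^\nu}\cdot\frac{x_1^m-x_2^m}{x_1-x_2}.
\end{equation}
At $y=0$ and at $y=\infty$, the left side tends to the leading exponent of $x_1-x_2$.

Until Section~\ref{sec:qh} we assume that $D$ is not quasi-homogeneous.

\begin{lemma}[Graphs]\label{lem:graph}
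The Darboux polynomials with $N=1$ are those of {\rm(i)}, {\rm(ii)}, {\rm(iii)} with $m=1$, and {\rm(iv)} with $N=1$.
\end{lemma}

\begin{proof}
The curve $x=p(y)$ is invariant if and only if $p'(p^m+f)=y^n$. This means that $p=\alpha y^j+\gamma$ with $\alpha\neq0$, $1\leq j\leq\nu$, and $f=y^{\nu-j}/(j\alpha)-p^m$. If $j<\nu$, the condition $f(0)=0$ says $\gamma=0$, and $j=r$ is the quasi-homogeneous case. If $j=\nu$, it says $\nu\alpha\gamma^m=1$, which gives (iii), (iv) or (ii) according as $m=1$, $m=2$ or $m\geq3$.
\end{proof}

\subsection{Branches at zero and at infinity}
Write
\[
f=f_ky^k+\dots+f_dy^d,\qquad f_kf_d\neq0,\qquad u=\frac km,\qquad v=\frac dm .
\]
Then $0<u\leq v$ and $(u,v)\neq(r,r)$. Choose determinations of $(-f)^{1/m}$,
\[
\phi\sim\phi_0y^u\quad(y\to0),\qquad \psi\sim\psi_0y^v\quad(y\to\infty).
\]
The letter $\zeta$ denotes an $m$-th root of unity. For a Puiseux series, $\ord$ and $\deg$ denote the leading exponents at $0$ and at $\infty$. A root is \emph{ordinary} if $x(0)\neq0$. By \eqref{eq:ode}, an ordinary root has $\ord\theta x=\nu$.

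\begin{lemma}[Types of branches]\label{lem:branches}
\leavevmode
\begin{enumerate}
\item[(a)] If $u\geq r$, every non-ordinary root has order $r$. If $u<r$, such a root is either \emph{slow}, with $x\sim\zeta\phi$, or \emph{fast}, with $\theta x\sim y^{\nu-k}/f_k$. There is at most one fast root, and at most one slow root for each $\zeta$.
\item[(b)] If $v\leq r$, every root has degree $r$. If $v>r$, a root at infinity is either \emph{slow}, with $x\sim\zeta\psi$, or \emph{fast}, with $\theta x\sim y^{\nu-d}/f_d$. There is at most one slow root for each $\zeta$. The difference of two fast roots tends to a non-zero constant. If $d=\nu$, there is no fast root.
\item[(c)] A slow root at zero satisfies
\begin{equation}\label{eq:slow}
x=\zeta\phi-\frac{y^\nu}{\theta f}\bigl(1+O(\varepsilon)\bigr),\qquad \varepsilon=\frac{y^\nu}{\phi^{m+1}}\to0.
\end{equation}
The same holds at infinity with $\psi$ in place of $\phi$.
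\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ have leading exponent $s>0$ at zero. The three terms in \eqref{eq:ode} have orders $(m+1)s$, $k+s$ and $\nu$, and the minimum is attained at least twice. This leaves $s=r\leq u$, or $s=u\leq r$, or $s=\nu-k\geq r$, which gives the types in (a). At infinity, for $s>0$, the inequalities are reversed and $k,u$ become $d,v$. A root bounded at infinity has $\theta x\sim y^{\nu-d}/f_d$, and this requires $d>\nu$. The series $\theta x$ never has a constant term, which excludes fast roots when $d=\nu$.

For two slow roots with the same $\zeta$, the right side of \eqref{eq:diff} has the size of $1/\varepsilon$. It is unbounded, which is impossible. Fast roots are $o(y^r)$, so for two of them the right side tends to zero. Their difference then has leading exponent zero, which is impossible for two roots vanishing at $y=0$.

For (c), equation \eqref{eq:ode} reads $x^m=\phi^m+y^\nu/\theta x$. It first gives $x=\zeta\phi(1+O(\varepsilon))$, hence $\theta x=\zeta\theta\phi\,(1+O(\varepsilon))$. Substitute this back, take the $m$-th root, and use $m\phi^{m-1}\theta\phi=-\theta f$.
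\end{proof}

When $u<r$, let $W\leq m$ and $\sigma\leq1$ be the numbers of slow and fast roots at zero, and put $s_j=\sum\zeta^j$, summed over these slow roots. When $u\geq r$, put $s_j=0$. When $v>r$, define $E\leq m$, $\tau$ and $t_j$ in the same way at infinity, so that $N=E+\tau$. We have
\[
s_m=W\ \ (u<r),\qquad t_m=E,\qquad s_{m-1}=\overline{s_1},\qquad t_{m-1}=\overline{t_1}.
\]
By Newton's identities, two sets of at most $m-1$ non-zero numbers coincide if their first $m-1$ power sums do. In particular, $s_1=\dots=s_{m-1}=0$ implies $W\in\{0,m\}$, and similarly for $E$.

\begin{lemma}[Two-term expansions]\label{lem:T}
For $1\leq j\leq m$ put $\mu_j=\nu-(m+1-j)u$ and $\lambda_j=\nu-(m+1-j)v$.
\begin{enumerate}
\item[(a)] If $u\geq r$, then $\ord T_j\geq jr$. If $u<r$, then $\mu_j>jr$ and, as $y\to0$,
\begin{equation}\label{eq:T0}
T_j=\frac{s_j}{j}\,\theta(\phi^j)+b_jy^{\mu_j}+o(y^{\mu_j}),
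\end{equation}
where
\[
b_1=\frac{\sigma k-W(\nu-k)}{kf_k},\qquad b_j=-\frac{\mu_js_{j-1}\phi_0^{j-1}}{kf_k}\quad(j\geq2).
\]
\item[(b)] If $v\leq r$, then $\deg T_j\leq jr$. If $v>r$, then $\lambda_j<jr$ and, as $y\to\infty$,
\begin{equation}\label{eq:Tinf}
T_j=\frac{t_j}{j}\,\theta(\psi^j)+a_jy^{\lambda_j}+o(y^{\lambda_j}),
\end{equation}
where
\[
a_1=\frac{\tau d-E(\nu-d)}{df_d},\qquad a_j=-\frac{\lambda_jt_{j-1}\psi_0^{j-1}}{df_d}\quad(j\geq2).
\]
Moreover, $a_1=0$ implies $\tau=0$ and $d=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ordinary roots contribute $O(y^\nu)$ at zero, and $\nu$ exceeds both $jr$ and $\mu_j$. For slow roots, raise \eqref{eq:slow} to the power $j$ and apply $\theta/j$. A fast root is $o(\phi)$, respectively $o(\psi)$, so it affects the displayed terms only for $j=1$.

Suppose that $a_1=0$. If $\tau\geq1$, then $d\leq m(\nu-d)$, contrary to $v>r$. Hence $\tau=0$, $E\geq1$ and $d=\nu$.
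\end{proof}

\begin{lemma}[Index formula]\label{lem:index}
There is an integer $e$ with the following properties.
\begin{enumerate}
\item[(a)] If $u<r$, then $e=W\bigl((W+\sigma)u-\nu\bigr)+\sigma(Wu-k)$. In particular $e\leq0$, with equality only if all roots are ordinary.
\item[(b)] If $u>r$, then $e\leq0$.
\item[(c)] If $v>r$, then $e=E(Nv-\nu)+\tau(Ev-d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the origin, the reduced invariant curve $F=0$ is locally a leaf of a non-vanishing vector field, hence smooth. Thus $(F_x,F_y)=h\cdot(Q,-y^n)$ there, with $h$ regular and nowhere zero. On the $i$-th branch,
\[
h_i=y^{-\nu}\,\theta x_i\prod_{l\neq i}(x_i-x_l).
\]
The product $\prod_ih_i$ is a rational function of $y$ without zeros or poles in $\C^*$. It is therefore a monomial $Cy^e$, and $e=\sum\ord h_i=\sum\deg h_i$. Ordinary roots have $\ord h_i=0$.

If $u<r$, Lemma~\ref{lem:branches} gives $\ord h_i=(W+\sigma)u-\nu<0$ for slow roots and $\ord h_i=Wu-k\leq0$ for the fast root. This proves (a). If $v>r$, it gives $\deg h_i=Nv-\nu$ for slow roots and $\deg h_i=Ev-d$ for fast roots. This proves (c).

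If $u>r$, the non-ordinary roots satisfy $x\sim\omega y^r$ with $r\omega^{m+1}=1$. Two of them cannot share $\omega$, since the right side of \eqref{eq:diff} would tend to $-mr<0$. So their number $M$ is at most $m+1$, and each has $\ord h_i=Mr-\nu\leq0$.
\end{proof}

\begin{lemma}[The degree in $y$]\label{lem:L}
Let $v>r$, and assume that $\tau=0$ or $d>\nu$. Then $L=Ev$. If $\tau>0$, then $L\geq d-\nu$. If $u<r$ and $L<\nu$, then either $N=1$, or
\[
\tau>0,\qquad W=N,\qquad L=Nu=d-\nu .
\]
\end{lemma}

\begin{proof}
Under the hypothesis all fast roots at infinity are bounded, so $F(x,y)$ has degree $Ev$ in $y$ for generic $x$. If a fast root tends to $\xi$, Lemma~\ref{lem:branches}(b) shows that the non-zero polynomial $F(\xi,y)$ has degree
\begin{equation}\label{eq:xi}
\deg F(\xi,y)=L+\nu-d\geq0.
\end{equation}

Now let $u<r$ and $L<\nu$. An ordinary root $x_i$ would make the non-zero polynomial $F(x_i(0),y)$ divisible by $y^\nu$. So there is none, and $N=W+\sigma$. Put
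\[
L_0=\ord F(0,y)=Wu+\sigma(\nu-k)\leq L.
\]
Parts (c) and (a) of Lemma~\ref{lem:index} give
\[
NL+\tau(L+\nu-d)=e+N\nu=NL_0-\sigma W(\nu-k-u).
\]
Since $\nu-k-u>0$, it follows that $L=L_0$, $\sigma W=0$ and $\tau(L+\nu-d)=0$. If $N\geq2$, then $W\geq1$, so $\sigma=0$ and $L=Nu$. Finally $\tau>0$, because otherwise $L=Nv>Nu$.
\end{proof}

\subsection{The case $v\leq r$: non-existence}

\begin{proposition}\label{prop:low}
If $v\leq r$, there is no non-constant Darboux polynomial.
\end{proposition}

\begin{proof}
Here $u<r$ and $\deg T_j\leq jr<\mu_j$. The polynomial $T_m+\frac Wm\theta f$ has degree at most $mr<\mu_m$, so $b_m=0$ by \eqref{eq:T0}. For $j\geq2$, $b_j=0$ implies $s_{j-1}=0$, and then \eqref{eq:T0} for $T_{j-1}$ gives $b_{j-1}=0$. By descent, $s_1=\dots=s_{m-1}=0$ and $b_1=0$. Thus $W\in\{0,m\}$ and $\sigma k=W(\nu-k)$. Since $m(\nu-k)>k$, we get $W=\sigma=0$. So no irreducible Darboux polynomial vanishes at the origin.

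All roots being ordinary, $T_j=O(y^\nu)$ at zero. Hence $T_j=0$ for $j\leq m$, and $K=0$ by \eqref{eq:K}. Then $F-F(0,0)$ is a Darboux polynomial with an irreducible factor vanishing at the origin, a contradiction.
\end{proof}

\subsection{The case $v>r$, $m=1$: Li\'enard systems}

\begin{proposition}\label{prop:m1}
If $m=1$ and $v>r$, then $N=1$.
\end{proposition}

\begin{proof}
Here $2d>\nu$. If $u\geq r$, the polynomial $T_1+E\theta f$ has order at least $r$, and degree at most $\nu-d<r$ by \eqref{eq:Tinf}. So it vanishes, $a_1=0$, $\tau=0$, and $N=E=1$.

If $u<r$, Lemma~\ref{lem:index}(a) gives $e\in\{0,-k,k-\nu,2k-\nu\}$, so $-\nu<e\leq0$. Part (c) gives $e=-Nd$ if $E=0$, and $e=Nd-\nu$ if $E=1$. In both cases $Nd\leq\nu<2d$.
\end{proof}

\subsection{The case $v>r$, $m\geq2$, $d\leq\nu$}
For $m\geq2$ and $v>r$ we use the polynomials
\[
B_0=T_m+\frac Wm\,\theta f\quad(\text{defined if }u<r),\qquad B_\infty=T_m+\frac Em\,\theta f .
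\]
The first part of the next lemma is used again when $d>\nu$.

\begin{lemma}\label{lem:ends}
Let $m\geq2$ and $v>r$.
\begin{enumerate}
\item[(a)] If $t_1\neq0$ and $v\neq\nu$, then $\deg B_\infty=\nu-v$, $u<r$ and $k\leq\nu-v$. If also $s_1=0$, then
\[
\nu=k+v,\qquad T_1=b_1y^v,\qquad b_1=t_1v\psi_0 .
\]
\item[(b)] If $s_1\neq0$, then $\ord B_0=\nu-u\leq d$. If also $t_1=0$, then
\[
\nu=d+u,\qquad T_1=a_1y^u,\qquad a_1=s_1u\phi_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $t_{m-1}=\overline{t_1}\neq0$ and $\lambda_m=\nu-v\neq0$, we have $a_m\neq0$. So $\deg B_\infty=\nu-v<mr$. If $u\geq r$, then $\ord B_\infty\geq mr$, which is impossible. Hence $u<r$, and $k\leq\ord B_\infty\leq\nu-v$. If $s_1=0$, then
\[
v\leq\nu-k\leq\ord T_1\leq\deg T_1=v.
\]
So $T_1$ is a monomial, and we read its coefficient from both expansions.

(b) Here $u<r$ and $b_m\neq0$, so $\nu-u=\ord B_0\leq\deg B_0\leq d$. If $t_1=0$, then
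\[
u=\ord T_1\leq\deg T_1\leq\nu-d\leq u,
\]
and we conclude in the same way.
\end{proof}

\begin{proposition}\label{prop:mid}
If $m\geq2$, $v>r$ and $d\leq\nu$, then $N=1$ or $(f,F)$ is as in {\rm(iii)}.
\end{proposition}

\begin{proof}
Note that $v<\nu$, $\lambda_1\geq0$, and $\lambda_j>0$ for $j\geq2$. We distinguish four cases.

\medskip
\noindent\textbf{Case 1: $s_1=t_1=0$.}
Suppose that $s_j=t_j=0$ for some $j\leq m-1$. Then $\ord T_j\geq jr>\deg T_j$, so $T_j=0$. Hence $a_j=0$, and $b_j=0$ if $u<r$. For $j\geq2$ this gives $s_{j-1}=t_{j-1}=0$. Starting from $j=m-1$, we find
\[
T_1=\dots=T_{m-1}=0,\qquad E\in\{0,m\},\qquad a_1=0.
\]
Thus $\tau=0$ and $N=E=m$. By Newton's identities, $F=S(x)+R(y)$ with $S$ monic of degree $m$ and $R(0)=0$. By \eqref{eq:K}, $K$ depends only on $y$, and the coefficient of $x^m$ in $D(F)=KF$ gives $K=R'$. The equation becomes
\[
y^nS'=R'\cdot(S-x^m+R-f).
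\]
The coefficient of $x^{m-1}$ shows that $R=ay^\nu$ with $a\neq0$. Separating the variables then gives $f=R$ and $S-S'/(\nu a)=x^m$. This is (iii).

\medskip
\noindent\textbf{Case 2: $s_1\neq0$, $t_1\neq0$.}
Let $\Pi\in y\C[y]$ satisfy $\theta\Pi=T_1$. It has order $u$ and degree $v$. Moreover $\Pi=s_1\phi+O(y^{\mu_1})$ at zero and $\Pi=t_1\psi+O(y^{\lambda_1})$ at infinity; the latter uses $\lambda_1\geq0$. Therefore
\begin{equation}\label{eq:window}
T_j=\frac{s_j}{js_1^j}\,\theta(\Pi^j)+O(y^{\mu_j})\quad(y\to0),\qquad
T_j=\frac{t_j}{jt_1^j}\,\theta(\Pi^j)+O(y^{\lambda_j})\quad(y\to\infty).
\end{equation}

We claim that for $1\leq j\leq m-1$ the polynomial $\Pi^j$ contains a monomial with exponent strictly between $\lambda_j$ and $\mu_j$. Otherwise $\Pi^j=G_1+G_2$ with $\deg G_1\leq\lambda_j$ and $\ord G_2\geq\mu_j$. Here $G_1\neq0$, because $ju<\mu_j$. The identity $\Pi\,\theta(\Pi^j)=j\Pi^j\theta\Pi$ gives
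\[
\Pi\,\theta G_1-jG_1\theta\Pi=-(\Pi\,\theta G_2-jG_2\theta\Pi).
\]
The left side is non-zero, since $\deg G_1<jv$, and its degree is at most $\nu-(m-j)v$. The right side has order at least $\nu-(m-j)u$, which is larger. This proves the claim.

Comparing the coefficients of that monomial in \eqref{eq:window} gives $s_j/s_1^j=t_j/t_1^j$ for $1\leq j\leq m-1$. Since $s_1t_1\neq0$, we have $W,E\leq m-1$. The set of the $\zeta/s_1$ at zero thus equals the set of the $\zeta/t_1$ at infinity. Hence $W=E$ and $B_0=B_\infty$. But $\ord B_0=\nu-u>\nu-v=\deg B_\infty$. So this case does not occur.

\medskip
\noindent\textbf{Case 3: $s_1=0$, $t_1\neq0$.}
Here $E\leq m-1$, and Lemma~\ref{lem:ends}(a) applies. We show that $\tau=0$, which we already know if $d=\nu$. Let $d<\nu$. Since $T_1$ is a monomial, \eqref{eq:Tinf} gives
\[
\psi=\psi_0y^v+\kappa y^{\nu-d}+o(y^{\nu-d}),\qquad a_1=-t_1(\nu-d)\kappa .
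\]
From $\psi^m=-f$ and $\nu-v=k$ we get $\kappa=\psi_0f_k/(mf_d)$. Thus $df_da_1=-(\nu-d)f_kb_1$, that is,
\[
\tau d=(\nu-d)\Bigl(E-\sigma+\frac{Wv}{k}\Bigr).
\]
Now $\nu-d=mu-(m-1)v<u$ and $Wv/k\leq v/u$. Hence $\tau d<(m-1)u+v<d$, and $\tau=0$. So $L=Ev<\nu$, and Lemma~\ref{lem:L} gives $N=1$.

\medskip
\noindent\textbf{Case 4: $s_1\neq0$, $t_1=0$.}
Now Lemma~\ref{lem:ends}(b) applies, and \eqref{eq:T0} gives
\[
\phi=\phi_0y^u+\kappa y^{\nu-k}+o(y^{\nu-k}),\qquad b_1=-s_1(\nu-k)\kappa .
\]
From $\phi^m=-f$ and $\nu-u=d$ we get $\kappa=\phi_0f_d/(mf_k)$. Thus $kf_kb_1=-(\nu-k)f_da_1$, that is,
\[
\sigma k=(\nu-k)\Bigl(W-\tau+\frac{Eu}{d}\Bigr).
\]
The expansion of $\phi$ also gives $T_j=s_ju\phi_0^jy^{ju}+O(y^{\mu_j})$. For $1\leq j\leq m-1$ we have
\[
\mu_j=jv+(m-j)(v-u)>jv\geq\deg T_j.
\]
So $\deg T_j\leq ju<jv$, whence $t_j=0$. Therefore $E\in\{0,m\}$.

If $E=0$, then $N=\tau\leq W$, so $W=N$ and $\sigma=0$. Lemma~\ref{lem:index} gives $N(Nu-\nu)=-Nd$. Hence $Nu=\nu-d=u$, and $N=1$.

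If $E=m$, the same lemma gives $\tau d-k=e\leq0$, so $\tau=0$. Then $L=d<\nu$, and Lemma~\ref{lem:L} gives $N=1$, which contradicts $N=E=m$.
\end{proof}

\subsection{The case $m\geq2$, $d>\nu$: the Hermite and exceptional curves}

\begin{proposition}\label{prop:high}
If $m\geq2$ and $d>\nu$, then $N=1$ or $(f,F)$ is as in {\rm(iv)} or {\rm(v)}.
\end{proposition}

\begin{proof}
Here $v>r$, $a_1\neq0$ and $\lambda_1<0$. Since $T_1$ is a polynomial, \eqref{eq:Tinf} forces $t_1\neq0$ and
\[
\psi=P+\kappa y^{\nu-d}+o(y^{\nu-d}),\qquad\kappa\neq0,\qquad T_1=t_1\theta P,
\]
where $P$ is a polynomial of degree $v$. The polynomial $f+P^m=P^m-\psi^m$ then has degree exactly $\nu-v$, so $v\leq\nu$. By Lemmas~\ref{lem:index} and~\ref{lem:L},
\begin{equation}\label{eq:ehigh}
L=Ev>0,\qquad e=E(L-\nu)+\tau(2L-d),\qquad \tau>0\ \Longrightarrow\ L\geq d-\nu .
\end{equation}

\medskip
\noindent\textbf{Case 1: $v=\nu$.}
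Then $f=\gamma^m-P^m$ with $\gamma=P(0)\neq0$. Put $q=y^\nu/\theta P=y^n/P'$. By \eqref{eq:slow} and \eqref{eq:ode}, the slow and fast roots at infinity satisfy, respectively,
\[
x=\zeta P+\frac{q-\zeta\gamma^m}{mP^{m-1}}+O(y^{\nu-2d}),\qquad
\theta x=-\frac{y^\nu}{P^m}+O(y^{\nu-2d}).
\]
Insert these into $T_1-t_1\theta P=0$ and multiply by $mP^m/\theta P$. This gives
\begin{equation}\label{eq:q}
E\,\frac{P}{\theta P}\,\theta q-\bigl((m-1)E+m\tau\bigr)q+(m-1)t_1\gamma^m=O(y^{-d}).
\end{equation}
If $P'$ were not a monomial, we would have $q=q_0+q_1y^{-i}+\cdots$ with $q_1\neq0$ and $1\leq i\leq n<d$. The coefficient of $y^{-i}$ on the left would be $-q_1\bigl(Ei/\nu+(m-1)E+m\tau\bigr)\neq0$. Therefore $P=\gamma+\rho y^\nu/\nu$ for some $\rho\neq0$, and $q=1/\rho$.

In particular $k=\nu$, so $u>r$ and $e\leq0$. By \eqref{eq:ehigh},
\[
E(E-1)+\tau(2E-m)\leq0,\qquad\text{and }E\geq m-1\text{ if }\tau>0.
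\]
Both summands are non-negative. Hence $E=1$, and either $N=1$ or $m=2$.

Let $m=2$, and choose $\psi$ so that $t_1=1$. The constant term of \eqref{eq:q} gives $2N-1=\rho\gamma^2$, so $f$ is as in (iv). Also $T_1=\theta P$, and $T_2=P\theta P$ by \eqref{eq:Tinf}. Thus $K=-(x+P)P'$. If $f=ay^{2\nu}+by^\nu$, the relation $2N-1=\rho\gamma^2$ implies
\begin{equation}\label{eq:hermite}
\nu^2b^4=-16(2N-1)^2a.
\end{equation}
So all irreducible Darboux polynomials of $D$ have the same degree $N$ in $x$.

Let $\widetilde F$ be the polynomial displayed in (iv). The equation for $H$ and the relation $\rho\gamma^2=2N-1$ give
\begin{equation}\label{eq:checkH}
y^{-n}D(\widetilde F)=H+(x-P)H'+\frac{H''}{\rho}-\rho(x^2-P^2+\gamma^2)H=-\rho(x+P)\widetilde F.
\end{equation}
Thus $F$ and $\widetilde F$ are monic of degree $N$ in $x$ and have the same non-zero cofactor. If $F-\widetilde F$ were non-zero, it would be a non-constant Darboux polynomial of smaller degree in $x$. Hence $F=\widetilde F$.

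\medskip
\noindent\textbf{Case 2: $v<\nu$.}
Lemma~\ref{lem:ends}(a) gives $u<r$. Since $\deg T_1=v<\nu$, not all roots are ordinary, so $e<0$. If $L\geq\nu$, then \eqref{eq:ehigh} would give $e\geq0$. Hence $L<\nu$. Assume $N\geq2$. By Lemma~\ref{lem:L},
\[
W=N,\qquad L=Nu=Ev=d-\nu .
\]
Consequently $F(x,0)=x^N$ and $F(0,y)=Cy^L$ with $C\neq0$. By \eqref{eq:xi}, no fast root tends to $0$ at infinity.

Consider the function $y^\nu h/x^N=-yF_y/x^N$ on the curve, with $h$ as in the proof of Lemma~\ref{lem:index}. It has no zeros or poles on the affine curve outside the origin. Its leading exponents on the branches at the origin, the slow branches at infinity and the fast branches at infinity are
\[
\nu+(Nu-\nu)-Nu,\qquad \nu+(Nv-\nu)-Nv,\qquad \nu+(Ev-d).
\]
All three vanish, so the function is a constant $C'$. The polynomial $yF_y-LF+C'x^N$ is divisible by $F$ and has degree less than $L$ in $y$, so it is zero. Hence
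\[
F=x^N-A(x)y^L,\qquad\deg A<N.
\]
Since $T_1$ has degree $v$, it follows that $\deg A=N-1$, $L=v$ and $E=1$, and that $T_1$ is a monomial. In particular $\ord T_1>u$, so $s_1=0$.

Choose $\psi$ so that all $t_j=1$. Lemma~\ref{lem:ends}(a) gives $\nu=k+v$ and $b_1=v\psi_0$. The latter says $k\psi_0f_k=-N$. The same lemma gives $\deg B_\infty=k$. Reading the coefficient of $y^k$ in $B_\infty$ from \eqref{eq:T0} and from \eqref{eq:Tinf}, we obtain
\[
\frac{1-N}{m}\,kf_k=a_m=\frac{k}{d\psi_0}.
\]
These two relations yield $k/v=N(N-1)$. On the other hand, $k/v=m-2$ because $d-\nu=v$, and $k/v=m/N$ because $v=Nu$. Eliminating $m$ gives $N(N-1)^2=2$. Hence $N=2$, $m=4$ and $\nu=3v$.

Write $j=v$ and $F=x^2-(\alpha x+\beta)y^j$. Here $\alpha\neq0$, and $\beta\neq0$ by irreducibility. Put $z=y^j$ and $w=\alpha x+\beta$. On the curve,
\[
\alpha^2z+2\beta=w+\frac{\beta^2}{w},\qquad x^4=z^2w^2,\qquad y^n\,\dd y=\frac{z^2}{j}\,\dd z.
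\]
The invariance condition $y^n\,\dd y=Q\,\dd x$ is therefore equivalent to
\begin{equation}\label{eq:sporadic}
\frac{f(y)}{z^2}=\frac1{j\alpha}\Bigl(1-\frac{\beta^2}{w^2}\Bigr)-w^2 .
\end{equation}
The involution $w\mapsto\beta^2/w$ exchanges the two points over a generic $y$. It preserves the right side if and only if $j\alpha\beta^2=1$. In that case the right side equals $3\beta^2-(\alpha^2z+2\beta)^2$, which gives (v).
\end{proof}

\subsection{Existence and uniqueness on each branch}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:graph} and Propositions~\ref{prop:low}, \ref{prop:m1}, \ref{prop:mid} and~\ref{prop:high}, every pair $(f,F)$ with $F$ an irreducible Darboux polynomial, monic in $x$, is in the list. Conversely, each listed $F$ is a Darboux polynomial. This follows from Lemma~\ref{lem:graph} for (i) and (ii), from $D(F)=f'F$ for (iii), from \eqref{eq:checkH} for (iv), and from \eqref{eq:sporadic} for (v).

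It remains to see that $f$ determines the entry. In (i) and (v) we have $k<\nu$, and $f$ has two and three terms respectively. In (ii), (iii) and (iv) we have $k=\nu$, and $d\geq3\nu$, $d=\nu$ and $d=2\nu$ respectively. So the families are disjoint. In (ii)--(v) the parameters are read off from the coefficients of $f$, using \eqref{eq:hermite} in (iv) and $j\alpha\beta^2=1$ in (v).

In (i), $f$ and $j$ determine $\alpha$. Two different values $j,j'$ would satisfy $\nu-j=mj'$ and $\nu-j'=mj$, so $m=1$. The product of the two coefficients of $f$ would then equal both $-1/j$ and $-1/j'$, which is impossible.

Hence every irreducible factor of a Darboux polynomial is proportional to the listed $F$. In particular $F$ is irreducible.
\end{proof}

\subsection{The quasi-homogeneous case}\label{sec:qh}
This case is treated by the classical separation of variables. It includes the branch $n=m=2$, $b=0$ of \cite{Huang}.

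\begin{proposition}\label{prop:qh}
Let $f=ay^{mr}$, and put $\Delta=rxQ-y^\nu$ and $\chi(X)=rX(X^m+a)-1$. Then $D(\Delta)=f'\Delta$.
\begin{enumerate}
\item[(a)] If $a=0$, then $\Delta$ is a first integral.
\item[(b)] If $a\neq0$, the roots $\omega$ of $\chi$ are simple, and $a\omega\in\Q$ for all of them, then a power of
\[
\prod_\omega(x-\omega y^r)^{1/(m+1-mra\omega)}
\]
is a rational first integral.
\item[(c)] In all other cases the irreducible Darboux polynomials are, up to constants, the $x-\omega y^r$ with $\chi(\omega)=0$.
\end{enumerate}
In {\rm(a)} and {\rm(b)} the irreducible Darboux curves are the components of the level curves of the first integral.
\end{proposition}

\begin{proof}
The identity for $\Delta$ follows from $\theta f=mrf$, and it gives (a). If $a\neq0$, then $r=\nu-mr$ is an integer and $\Delta=r\prod(x-\omega y^r)$, with the roots counted with multiplicity. With $X=x/y^r$, equation \eqref{eq:ode} becomes $\theta X=-\chi(X)/(X^m+a)$. On an invariant curve, either $X$ is a root of $\chi$, or
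\[
\frac{\dd y}{y}=-\frac{X^m+a}{\chi(X)}\,\dd X .
\]
In the second case the form on the right must have only simple poles, with rational residues. Its numerator and denominator are coprime. The residue of $(X^m+a)/\chi$ at a simple root is $1/\bigl(r(m+1-mra\omega)\bigr)$. This proves (c). When the roots are simple these residues sum to $1/r$, and integration gives (b).
\end{proof}

\section{Riccati integrability and rational potentials}

\subsection{The equation for the potential}
The field $D$ is \emph{R-integrable}, or has a \emph{Riccati first integral}, if it has a first integral $I=F_1/F_2$, where $F_1,F_2$ are independent solutions of $\pd_y^2F=UF$ for some $U\in\C(x,y)$. Equivalently, the Schwarzian derivative of $I$ with respect to $y$, which equals $-2U$, is rational. We use two known results.

\begin{itemize}
\item The field $D$ is R-integrable if and only if
\begin{equation}\label{eq:U}
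U_x+SU_y+2S_yU=\tfrac12S_{yyy},\qquad S=Q/y^n,
\end{equation}
has a solution $U\in\C(x,y)$ \cite{Casale,CC,DN}.
\item The field $D$ has a Liouvillian first integral if and only if it has an integrating factor $e^G\prod F_i^{c_i}$. Here the $F_i$ are Darboux polynomials, $c_i\in\C$, and $G$ is a rational function whose denominator is a Darboux polynomial, possibly constant \cite{Singer,Christopher}.
\end{itemize}
In the second situation $I_{yy}/I_y$ is rational, so Liouvillian integrability implies R-integrability.

Put $Y=y^2U-(\nu^2-1)/4$. Writing \eqref{eq:U} in terms of $\theta$ gives the equivalent equation
\begin{equation}\label{eq:Y}
y^\nu Y_x+Q\,\theta Y+2(\theta f-\nu Q)Y=\tfrac12\,\theta(\theta-\nu)(\theta-2\nu)f .
\end{equation}
The first two terms are $yD(Y)$. If an irreducible polynomial $G$ divides the denominator of a rational solution, the pole of highest order along $G=0$ can cancel only if $G\mid yD(G)$. So $G$ is a multiple of $y$ or a Darboux polynomial. This is an elementary form of the denominator theorem of \cite{DN}.

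\subsection{Systems without Darboux curves}
The next lemma extends the expansion at $y=0$ used in \cite{Huang}.

\begin{lemma}\label{lem:nocurve}
If $D$ is R-integrable and has no non-constant Darboux polynomial, then $f=ay^{2\nu}+by^\nu$.
\end{lemma}

\begin{proof}
A rational solution has the form $Y=\sum_iY_i(x)y^i$, a finite sum with $Y_i\in\C[x]$. If its least exponent $i$ were non-positive, \eqref{eq:Y} would give $(i-2\nu)x^mY_i=0$. Hence $Y\in y\C[x,y]$.

Suppose that some exponent of $y$ occurring in $f$ or $Y$ is not divisible by $\nu$, and let $l$ be the least such exponent. The coefficient of $y^l$ in \eqref{eq:Y} is
\[
(l-2\nu)x^mY_l=\tfrac12l(l-\nu)(l-2\nu)f_l .
\]
Setting $x=0$ gives $f_l=0$, and then $Y_l=0$, a contradiction. Thus $f\in\C[y^\nu]$.

If $d\geq3\nu$, the right side of \eqref{eq:Y} is non-zero, so $Y\neq0$. With $i=\deg_yY\geq1$, the coefficient of $y^{i+d}$ gives $(i+2d-2\nu)f_dY_i=0$, which is impossible.
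\end{proof}

\subsection{Systems with a Darboux curve}
Let $(f,F)$ be as in Theorem~\ref{thm:main}. Take either $l=d$ with $v>r$, or $l=k$ with $u<r$. Give $y$ weight $1$ and $x$ weight $l/m$. For a polynomial $R$, let $R_*$ be its part of highest weight in the first case and of lowest weight in the second. Extend this notation to quotients. Thus $Q_*=x^m+f_ly^l$. Let
\[
\Omega=\{\omega\in\C:\ \omega^m=-f_l,\ F_*(\omega,1)\neq0\}.
\]

\begin{lemma}[Leading form of the potential]\label{lem:lead}
Suppose that $l\neq\nu,2\nu$, that $\Omega\neq\emptyset$, and that $Y$ is a rational solution of \eqref{eq:Y}. Then $i=2m(l-\nu)/l$ is an integer, and $\omega^i$ has the same value for all $\omega\in\Omega$. If $i<0$, then $Y_*$ has a pole of order $-i$ along $x=0$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:Y} is non-zero, so $Y\neq0$. Its denominator is a product of powers of $y$ and $F$. Hence $Y_*$ is regular at $(\omega,1)$ for $\omega\in\Omega$.

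The operator $y^\nu\pd_x$ shifts weights by $\nu-l/m$. This is less than $l$ in the first case and greater than $l$ in the second. So the leading form of the left side of \eqref{eq:Y} is
\[
\mathcal L(Y_*)=y^{2\nu}Q_*^{-1}\,\theta\bigl(y^{-2\nu}Q_*^2Y_*\bigr),
\]
provided that this expression is non-zero. If it were zero, $Y_*$ would be $y^{2\nu}Q_*^{-2}$ times a monomial in $x$, and would have a pole at $(\omega,1)$. Therefore
\[
\mathcal L(Y_*)=\tfrac12l(l-\nu)(l-2\nu)f_ly^l,
\]
and $Y_*$ has weight zero. Integration gives
\[
Q_*^2Y_*=\tfrac12l(l-\nu)f_ly^lQ_*-\tfrac14l^2f_l^2y^{2l}+C(x)y^{2\nu},
\]
where $C(x)$ is rational and homogeneous of weight $2l-2\nu$. Evaluating at $(\omega,1)$, we get $C(\omega)=l^2f_l^2/4\neq0$ for every $\omega\in\Omega$. So $C$ is a non-zero multiple of $x^i$ with $i\in\mathbb Z$, and all the assertions follow.
\end{proof}

\begin{proposition}\label{prop:nonint}
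Families {\rm(ii)} and {\rm(v)} are not R-integrable. A member of family {\rm(i)} can be R-integrable only if $m=1$ and $\nu=3j$.
\end{proposition}

\begin{proof}
In (ii), take $l=d=m\nu$. Then $i=2m-2$, and $\Omega$ contains $m-1$ of the $m$ roots of $\omega^m=-f_l$. Lemma~\ref{lem:lead} requires all of them to have the same square. This fails for $m=3$, where no two roots are opposite, and for $m\geq4$, where $|\Omega|\geq3$. In (v), take $l=d=4j$. Then $F_*=x(x-\alpha y^j)$, $i=2$ and $|\Omega|=3$, which is again impossible.

In (i), take $l=\nu-j$. This is $d$, with $v>r$, if $j<r$; it is $k$, with $u<r$, if $j>r$. In both cases $F_*=x$, so $\Omega$ contains all $m$ roots. Lemma~\ref{lem:lead} shows that
\[
i=-\frac{2mj}{\nu-j}
\]
is a negative multiple of $m$. Write $Y=R/F^p$ with $R\in\C[x,y^{\pm1}]$ not divisible by $F$. The same lemma gives $p\geq-i\geq1$.

Multiply \eqref{eq:Y} by $F^p$ and restrict to the curve $x=\alpha y^j$. On this curve
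\[
Q=\frac{y^{\nu-j}}{j\alpha},\qquad yK=-mj\alpha^my^{mj},\qquad\theta f=(\nu-j)Q+yK .
\]
Hence the non-zero rational function $R_0(y)=R(\alpha y^j,y)$ satisfies
\[
\frac{\theta R_0}{R_0}=2j-(p-2)\,mj^2\alpha^{m+1}y^{(m+1)j-\nu}.
\]
The left side is bounded at $0$ and at $\infty$, and $(m+1)j\neq\nu$. So $p=2$, and $i\in\{-1,-2\}$. The value $i=-2$ means $j=r$, which is excluded. Thus $i=-1$, which forces $m=1$ and $\nu=3j$.
\end{proof}

\subsection{The integrable branches}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Families (iii) and (iv) are contained in (B), and family (i) with $m=1$, $\nu=3j$ is (C). So Theorem~\ref{thm:main}, Lemma~\ref{lem:nocurve} and Proposition~\ref{prop:nonint} show that one of (A)--(C) is necessary for R-integrability.

Conversely, in (A) the function $1/\Delta$ is an integrating factor, since $\operatorname{div}D=f'$. In (B), $Y=0$ solves \eqref{eq:Y}. In (C), put $\xi=-by^j$, $w=F=x-\xi$ and $C=a/b^2$. Then $f=C\xi^2-\xi$, and \eqref{eq:Y} becomes
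\[
\xi\bigl((w+C\xi^2)Y_\xi-wY_w\bigr)-2(C\xi^2+\xi+3w)Y=j^2(4C\xi^2-5\xi).
\]
Direct substitution shows that a solution is
\[
Y=j^2\Bigl(\frac{\xi-C\xi^2}{w}-\frac{\xi^2}{4w^2}\Bigr).
\]

For the Liouvillian statement we need only examine (A)--(C). Case (A) has the integrating factor $1/\Delta$, and family (iii) has the integrating factor $1/F$. Family (iv) is the Riccati equation $\dd P/\dd x=\rho(x^2-P^2+\gamma^2)$ with the rational solution $P=x+H'/(\rho H)$, so it is solved by quadratures.

The other members of (B) have $d=2\nu$ and no Darboux curve. Liouvillian integrability would give a polynomial $G$ with $D(G)=-f'$. If $\deg_yG\geq1$, then $\deg_yD(G)=\deg_yG+d-1>\deg f'$. If $\deg_yG\leq0$, then $\deg_yD(G)\leq n<\deg f'$. Both are impossible.

In (C), the coordinates $(w,y)$ give $D=Kw\,\pd_w+(w+ay^{2j})\pd_y$ with $K=jby^{j-1}$. Liouvillian integrability would give $G\in\C[w^{\pm1},y]$ and $c_1\in\C$ with $D(G)+c_1K=-f'$. The left side has degree at least $2j$ in $y$ if $G$ depends on $y$, and at most $j-1$ otherwise. But $\deg f'=2j-1$.
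\end{proof}

\section{Quartic Abel equations}
For $n=2$ and $\deg f\leq4$, the equation $y^2y'=f(y)+x^m$ is a quartic Abel equation of the second kind. Huang \cite{Huang} conjectures that, apart from separable and Bernoulli degeneracies, the integrable classes of such equations are of Quartic Inverse Riccati type. Our results decide this within the present family, with integrability understood in the Riccati sense.

\begin{corollary}
Let $\deg f\leq4$, $f(0)=0$ and $m\geq1$. The equation $y^2y'=f(y)+x^m$ is R-integrable exactly in the following cases:
\begin{enumerate}
\item[(a)] $f=ay^3$, a Bernoulli equation;
\item[(b)] $m=2$ and $f=ay^2$, a homogeneous and hence separable equation;
\item[(c)] $m=1$ and $f=ay^2+by$ with $ab=-1$, the inverse Riccati equation of \cite{Huang}.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:int} with $\nu=3$. The number $mr=3m/(m+1)$ is an integer only for $m=2$.
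\end{proof}

The simplest member of family (v) is also a quartic Abel equation:
\[
y^2y'=x^4-y^2-4y^3-y^4 .
\]
It has the rational solution $y=x^2/(x+1)$. By Theorems~\ref{thm:main} and~\ref{thm:int}, it has no other algebraic solution and no Riccati first integral.

\section{Conclusions and outlook}
For $\dot x=y^n$, $\dot y=f(y)+cx^m$ with $f(0)=0$, the existence of Darboux curves, Liouvillian first integrals and Riccati first integrals can now be read off from the coefficients of $f$. Outside the quasi-homogeneous case an irreducible Darboux curve is unique. Its degree is at most $\max(m,n+1)$, except in the Hermite family, where no bound in terms of $n$, $m$ and $\deg f$ exists.

The hypothesis $f(0)=0$ is no restriction for $m=1$. For $m\geq2$ and $f(0)\neq0$ there are $m$ equilibria, and our results do not apply. Formulas \eqref{eq:K}, \eqref{eq:diff} and \eqref{eq:Tinf} remain valid in that setting, but the analysis at $y=0$ has to be carried out at each equilibrium. That family, and Li\'enard systems whose restoring force has two distinct roots, are the natural next cases.

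\end{document}
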